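\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CFD}{\textsc{Convex Flip Distance}}
\newcommand{\SAT}{\textsc{3-Sat}}

\begin{document}

\title{Flip distance in a convex polygon is as hard as satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ and $T'$ be triangulations of a convex $n$-gon. The \CFD{} problem asks whether $k$ flips suffice to turn $T$ into $T'$. It is equivalent to the rotation distance problem for binary trees. It was recently proved NP-complete by a reduction from a planar problem, which leaves room for an algorithm whose running time is exponential only in $\sqrt{k}$.

We reduce \SAT{} with $m$ clauses to \CFD{} on a polygon with $\Oh(m\log m)$ vertices. It follows that the problem is complete for nondeterministic quasi-linear time, and that, for every $\gamma>0$, it can be solved in time $2^{k^{\gamma+o(1)}}n^{\Oh(1)}$ if and only if \SAT{} can be solved in time $2^{m^{\gamma+o(1)}}$. These results use no complexity assumption.

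\medskip\noindent\textbf{Keywords:} Flip distance, Rotation distance, Triangulations, Parameterized complexity
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a convex polygon with $n$ vertices. A \emph{triangulation} of $P$ is a subdivision of $P$ into triangles by noncrossing diagonals. Deleting a diagonal leaves a quadrilateral, and inserting the other diagonal of this quadrilateral completes a \emph{flip}. In the \CFD{} problem we are given two triangulations of $P$ and an integer $k$, and we must decide whether at most $k$ flips lead from one to the other.

Flips in a convex polygon correspond to rotations in a binary tree, and to edges of the associahedron. Culik and Wood~\cite{cw} raised the problem of computing the rotation distance in 1982. Sleator, Tarjan and Thurston~\cite{stt} showed that the flip distance is at most $2n-10$ for $n>12$, and that this is tight for large $n$. Pournin~\cite{pournin} showed that it is tight for all $n>12$. Computing the flip distance was proved NP-hard for point sets by Lubiw and Pathak~\cite{lp} and by Pilz~\cite{pilz}, for simple polygons by Aichholzer, Mulzer and Pilz~\cite{amp}, and in 2026 for convex polygons by Dorfer~\cite{dorfer}.

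Much work has gone into exact algorithms. Cleary and St.~John~\cite{cs} gave a linear kernel for the convex case. Kanj, Sedgwick and Xia~\cite{ksx} gave the first algorithm that is single-exponential in $k$, for arbitrary point sets, and asked how far its running time can be lowered. The base of the exponential was reduced to $32$ by Feng et al.~\cite{flmw}, to $16$ by Aichholzer, Dorfer and Kobbe~\cite{adk}, and in the convex case to $3.82$ by Li and Xia~\cite{lx}.

In the convex case one could hope for much more than a better base. The union of the two triangulations is a planar graph, and separators solve many NP-hard problems on planar graphs in time $2^{\Oh(\sqrt n)}$~\cite{lt}. Dorfer's theorem is no obstacle to such an algorithm: his reduction starts from a planar variant of \textsc{Max-2-Sat}, which is itself one of these problems.

In this paper we show that planarity gives no such advantage. We reduce \SAT{} with $m$ clauses to \CFD{} with $n,k=\Oh(m\log m)$ (Theorem~\ref{thm:main}). Together with a standard reduction in the other direction, this determines the complexity of the problem in terms of that of \SAT, up to polylogarithmic factors in the exponent (Theorem~\ref{thm:equiv}). For example, a $2^{\Oh(\sqrt k\log k)}n^{\Oh(1)}$-time algorithm would solve \SAT{} in time $2^{\Oh(\sqrt m\log^{3/2}m)}$.

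The proof has two parts. In Section~\ref{sec:structural} we build instances in which a short flip sequence must pass through a series of layers of vertices. We give a lower bound on the cost of passing from one layer to the next, and show that the ways of meeting it are described by pairs of dual noncrossing trees. The flip problem then becomes a problem about a chain of such trees. In Section~\ref{sec:reduction} we show that a chain can force long edges between parts of the polygon that are far apart in both input triangulations. These edges carry the nonplanar wiring of the formula.

Two of our tools come from earlier work. Subdividing a side in order to force an order on the flips is Dorfer's blow-up~\cite{dorfer}, which builds on an idea of Bjerkevik et al.~\cite{bkuv}. Counting flips by contracting sides is the method of Pournin~\cite{pournin}.

\section{Preliminaries}\label{sec:prelim}

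\paragraph{Triangulations and flips.}
Only the cyclic order of the vertices of a convex polygon matters. We regard any list of vertices as a polygon, written clockwise on a circle. Two edges \emph{cross} if their four endpoints are distinct and alternate. Sides count as edges of a triangulation. A vertex is an \emph{ear} if no diagonal ends at it. The \emph{apex} of a side is the third vertex of its triangle. A flip \emph{moves} a side if it changes its apex.

To \emph{contract} a side is to delete its triangle and identify its endpoints. If we contract a side throughout a flip sequence, then the flips that move it disappear, and every other flip remains a flip~\cite{pournin}.

\paragraph{Quadrangulations and trees.}
Consider a convex polygon whose vertices are alternately red and blue, subdivided into quadrilaterals by noncrossing diagonals. We call the sides of the quadrilaterals \emph{links}. Every link joins a red vertex to a blue one. In each quadrilateral, join the two red vertices by a \emph{red edge} and the two blue vertices by a \emph{blue edge}. These two edges are \emph{dual}. We use the following standard facts (see, e.g.,~\cite{apo}), which also hold with the colors exchanged.
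\begin{itemize}
\item[(Q1)] The red edges form a noncrossing spanning tree on the red vertices, and every such tree comes from exactly one quadrangulation. The tree cuts the disk into regions, each containing one blue vertex. A blue vertex is linked precisely to the red vertices on its region. The dual of a red edge joins the blue vertices of the two regions that it bounds.
\item[(Q2)] A vertex is a leaf of its tree if and only if its two neighbors on the polygon are joined by an edge of the other tree.
\end{itemize}

\paragraph{Quasi-linear time.}
A running time is \emph{quasi-linear} if it is $s(\log s)^{\Oh(1)}$ on inputs of length $s$, on a random-access machine. NQL is the class of problems accepted in nondeterministic quasi-linear time. Every problem in NQL has a quasi-linear time reduction to \SAT~\cite{gs,schnorr}.

\section{Structural results}\label{sec:structural}

\subsection{Stages and chains}

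\begin{definition}\label{def:stage}
A \emph{stage} $S$ is a convex polygon whose vertices are alternately red and blue, with a \emph{blue root} $b_*$ and a \emph{red root} $r_*$. The other vertices form the \emph{clockwise row} and the \emph{counterclockwise row}, both read from $b_*$ to $r_*$. One row may be empty. A row reads $r_1b_1r_2b_2\cdots$, with $r_j$ red and $b_j$ blue. Each $r_jb_j$ is a \emph{node}, and $|S|$ is the total number of nodes.

A \emph{solution} of $S$ is a quadrangulation in which no diagonal link joins a red vertex to a later blue vertex of the same row.
\end{definition}

We root the red and blue trees of a solution at $r_*$ and $b_*$, and write $u\to v$ when $v$ is the parent of $u$.

\begin{lemma}\label{lem:parent}
(a) In a solution, the parent of a red vertex is not an earlier vertex of its row, and the parent of a blue vertex is not a later vertex of its row.

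(b) Suppose that a noncrossing spanning tree on the red vertices has a linear order that extends both rows and puts every vertex before its parent. Then it is the red tree of a solution.
\end{lemma}

\begin{proof}
(a) Let $rr'$ be a red edge within a row, with $r$ earlier. Let $bb'$ be its dual, with $b$ between $r$ and $r'$. Since $b'$ is linked to $r$, it is not later in this row. Hence $bb'$ separates $r$ from both $r'$ and $r_*$. The only red edge crossing $bb'$ is $rr'$, so $r\to r'$. The blue case is symmetric.

(b) The region of $b_j$ is bounded by the tree path from $r_j$ to the next red vertex. Every vertex of this path is an ancestor of one of its ends, so it does not precede $r_j$. Now apply (Q1).
\end{proof}

The \emph{red list} of a stage gives its red vertices clockwise, starting after $b_*$. The \emph{blue list} gives its blue vertices clockwise, starting after $r_*$. So their orders are:
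\begin{align*}
\text{red list:}&\quad\text{clockwise row},\ \ r_*,\ \ \text{counterclockwise row reversed};\\
\text{blue list:}&\quad\text{counterclockwise row reversed},\ \ b_*,\ \ \text{clockwise row}.
\end{align*}

\begin{definition}
A \emph{chain} consists of stages $S_1,\dots,S_\ell$ and lists $G_0,\dots,G_\ell$, called \emph{layers}. The layer $G_0$ is the red list of $S_1$, and $G_\ell$ is the blue list of $S_\ell$. For $0<i<\ell$, the layer $G_i$ is the union of two sublists: the blue list of $S_i$ and the red list of $S_{i+1}$. A vertex in both sublists is \emph{shared}. The \emph{width} of the chain is $\max_i|G_i|$.

A \emph{solution} of the chain consists of a solution of each stage, such that for $0<i<\ell$ no blue edge of $S_i$ crosses a red edge of $S_{i+1}$ in $G_i$.
\end{definition}

Two operations preserve solutions. \emph{Reflection} reverses all layers and all cyclic orders. \emph{Reversal} reverses the order of the stages and exchanges the colors, so that every row is read backwards.

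The rest of this section proves the following theorem.

\begin{theorem}\label{thm:chain}
Given a chain with $\ell$ stages and width $W$, we can construct in quasi-linear time an instance of \CFD{} with $n,k=\Oh(\ell W)$ that is a yes-instance if and only if the chain has a solution.
\end{theorem}

\subsection{Sweeps}

Fix a stage $S$ and disjoint lists $O$ and $N$, containing its red list and its blue list, respectively, as sublists. Place $O$ and then $N$ on a circle. Vertices of $O$ are \emph{old}, and vertices of $N$ are \emph{new}. An edge is \emph{old}, \emph{new} or \emph{mixed} according to its endpoints.

A \emph{state} is a triangulated polygon whose vertices are an interval of $O$ containing $r_*$ and an interval of $N$ containing $b_*$. Its two mixed sides are its \emph{heads}. The \emph{clockwise head} joins the first old vertex to the last new vertex. The \emph{counterclockwise head} joins the last old vertex to the first new vertex. Besides flips, we allow two operations at a head $(u,v)$, where $u$ is old and $v$ is new.
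\begin{itemize}
\item A \emph{push at $u$} attaches the triangle $uvv'$, where $v'$ is the next vertex of $N$ beyond $v$.
\item A \emph{pop} deletes $u$, provided that $u$ is an ear and $u\ne r_*$.
\end{itemize}
Let $M$ and $M'$ be triangulations of $O$ and $N$. A \emph{sweep} from $M$ to $M'$ is a sequence of flips, pushes and pops that starts from $M$ with the ear $b_*$ attached, and ends at $M'$ with the ear $r_*$ attached. An old vertex is \emph{marked} if it is $r_*$ or some push is made at it.

A sweep is \emph{faithful} if each head works through the row of the same name as follows. For each node $rb$ in turn, it pops until its old end is $r$, and then pushes until its new end is $b$. Finally, it pops until its old end is $r_*$, and then makes its remaining pushes. In a faithful sweep, the marked vertices are the $|S|+1$ red vertices.

\begin{lemma}\label{lem:lower}
A sweep with $j$ marked vertices has at least $|O|+|N|+j-5$ flips.
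\end{lemma}

\begin{proof}
An old vertex other than the two ends of $O$ has no mixed edge at the start, and has one at some later time. Its first mixed edge is created by a flip, and the quadrilateral of this flip has exactly three old vertices. This accounts for $|O|-2$ flips. Symmetrically, $|N|-2$ flips with exactly three new vertices remove the last mixed edge of a new vertex.

Call a flip with two old and two new vertices a \emph{swap}. Its quadrilateral has one old side and one new side. Let $\Gamma$ be the graph formed by the old sides of the swaps.

Each push creates a triangle with exactly one old vertex. We follow it through the sweep and call the result a \emph{trace}. When a flip destroys the current triangle, the trace continues in a triangle with exactly one old vertex created by that flip. If the flip has three new vertices, the old vertex of the trace stays the same. If it is a swap, the old vertex moves along an edge of $\Gamma$. Pops do not affect traces, and at the end the only old vertex is $r_*$. So $\Gamma$ connects every marked vertex to $r_*$, and there are at least $j-1$ swaps.
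\end{proof}

Call a sweep \emph{tight} if it is faithful and has exactly $|O|+|N|+|S|-4$ flips.

\begin{lemma}\label{lem:tight}
If there is a tight sweep from $M$ to $M'$, then $S$ has a solution whose red tree lies in $M$ and whose blue tree lies in $M'$.
\end{lemma}

\begin{proof}
The sweep has only the flips counted in Lemma~\ref{lem:lower}. None of them creates an old edge or removes a new edge. So all old edges that occur lie in $M$, and all new edges lie in $M'$. There are exactly $|S|$ swaps, so $\Gamma$ is a spanning tree on the red vertices, and each of its edges belongs to one swap. Since $\Gamma\subseteq M$, it is noncrossing. We show that its quadrangulation is the required solution.

Consider a swap with old side $e$ and new side $e'$. Each push creates a side of $N$, and from then on the new edge of its trace spans this side in the list $N$. Hence the traces that pass through our swap are exactly those of the sides spanned by $e'$. On the other hand, the old vertex of a trace walks in $\Gamma$ to $r_*$ without repeating an edge, so it follows the tree path. Therefore $e'$ spans exactly the sides pushed at the red vertices that $e$ separates from $r_*$. These red vertices are consecutive around the stage. The sides pushed at a red vertex $r\ne r_*$ are those between its two blue neighbors. Thus $e'$ is the dual of $e$, and the blue tree lies in $M'$.

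It follows that the two ends of any link occur together in a swap. But a red vertex is popped before the blue vertex of any later node of its row is pushed. So the condition of Definition~\ref{def:stage} holds.
\end{proof}

\begin{lemma}\label{lem:realize}
If $S$ has a solution whose red tree lies in $M$ and whose blue tree lies in $M'$, then there is a tight sweep from $M$ to $M'$.
\end{lemma}

\begin{proof}
If a triangle of $M$ is adjacent to a triangle with a new vertex $v$, then one flip replaces both by two triangles at $v$. We call this \emph{dissolving} the triangle toward $v$. The reverse operation, with old and new exchanged, \emph{builds} a triangle of $M'$. We construct a faithful sweep that dissolves each triangle of $M$ once, builds each triangle of $M'$ once, makes $|S|$ swaps, and has no other flips.

We use induction on $|S|$, allowing the degenerate case $|S|=0$. In that case, dissolve all of $M$, make all pops and then all pushes, and build $M'$.

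If $|S|\ge2$, then two quadrilaterals have three sides each on the boundary. In one of them, the middle one of these sides avoids $r_*$. This side cannot be $b_jr_{j+1}$ for consecutive nodes, since $r_jb_{j+1}$ would then be a diagonal link. So it is a node, or it is incident to $b_*$. If $|S|=1$, we take the node as this side.

\emph{Case 1: the quadrilateral is $b^-r\,b\,r^+$, where $rb$ is a node.} Remove this node from $S$. Delete from $O$ the vertices strictly between $r$ and $r^+$, and from $N$ those strictly between $b^-$ and $b$. As $rr^+\in M$ and $b^-b\in M'$, both triangulations restrict to the smaller lists. In the sweep given by induction, one head pops $r$ and reaches $(r^+,b^-)$, and its next operation pushes $b$. We may make this push immediately after the pop. Replace these two operations by the following. Push at $r$ until $b$ is reached, and build the part of $M'$ spanned by $b^-b$. Flip $rb^-$ to $r^+b$. Dissolve the part of $M$ spanned by $rr^+$ toward $b$, and pop until $r^+$ is reached.

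\emph{Case 2: the quadrilateral is $r'b_*r\,b$, where $rb$ is the first node of a row.} Dissolve toward $b_*$ the triangles of $M$ not spanned by $rr'$, and pop until the heads reach $r$ and $r'$. Push at $r$ until $b$ is reached, build the part of $M'$ spanned by $b_*b$, and flip $rb_*$ to $r'b$. Now remove $b_*$ and $r$ from the stage and make $b$ its blue root. Replace $O$ by its interval between $r$ and $r'$, and delete from $N$ the vertices strictly between $b_*$ and $b$. The current state is the initial state of this smaller instance after the head at $r'$ has pushed $b_*$. In the sweep given by induction this is the first operation of that head, and it may be made at the very start. So that sweep completes ours.
\end{proof}

\subsection{From a chain to a polygon}

We may assume that $S_1$ and $S_\ell$ have one node each. Indeed, we can prepend a one-node stage whose two blue vertices are consecutive in $G_0$, and do the same at the other end. This adds no constraint.

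Let $H_i$ be the list $\lambda_i,G_i,\mu_i$, where $\lambda_i$ and $\mu_i$ are additional vertices. For the stage $S_i$ we use $O=H_{i-1}$ and $N=H_i$. In a faithful sweep, each head goes through a fixed sequence of positions $(u,v)$. The counterclockwise head goes from $(\mu_{i-1},b_*)$ to $(r_*,\lambda_i)$, and the clockwise head goes from $(\lambda_{i-1},b_*)$ to $(r_*,\mu_i)$.

The polygon consists of an upper and a lower path, joined by one side at each end. From left to right they are
\[
\begin{array}{lccccccc}
\text{upper:}&H_0&X_1&H_1&X_2&\cdots&X_\ell&H_\ell\\
\text{lower:}&Z_0&Y_1&Z_1&Y_2&\cdots&Y_\ell&Z_\ell.
\end{array}
\]
The paths $X_i,Y_i,Z_i$ are made of \emph{blocks}. A block is a path of sides with a label $(u,v)$, and consecutive blocks share an endpoint.
\begin{itemize}
\item $X_i$ runs from $\mu_{i-1}$ to $\lambda_i$. It has one block for each position of the counterclockwise head other than the first and the last, in order.
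\item $Y_i$ has one block for each position of the clockwise head, in order.
\item $Z_i$ is one block, with label $(\lambda_i,\mu_i)$.
\end{itemize}
All labels are distinct. The only position that the two heads of a stage could have in common is $(r_*,b_*)$, and a head with a nonempty row never takes it.

Let $t_i$ be the number of blocks in $X_i$ and $Y_i$ together, and put
\[
B_i=t_i+|H_{i-1}|+|H_i|+|S_i|-4,\qquad B=\max_iB_i .
\]
The blocks $Z_i$, and the first and last blocks of every $X_i$ and $Y_i$, are \emph{heavy} and have $2B+1$ sides. The other blocks are \emph{light} and have $4$ sides. Let $\sigma$ be the total number of sides in blocks, and let $k=\sigma+\sum_iB_i$.

Give every side of a block labeled $(u,v)$ the apex $v$ in $T$, and the apex $u$ in $T'$. In $T$, this leaves one region that is not a triangle. It consists of $H_0$ and the left end of the lower path. Complete it with the edge $\lambda_0\mu_0$ and any triangulation $M_0$ of $H_0$. Complete $T'$ in the same way, with a triangulation $M_\ell$ of $H_\ell$.

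Clearly $n,k=\Oh(\ell W)$. Theorem~\ref{thm:chain} follows from the next two lemmas.

\begin{lemma}
If the chain has a solution, then $k$ flips transform $T$ into $T'$.
\end{lemma}

\begin{proof}
For $0<i<\ell$, extend the blue tree of $S_i$ and the red tree of $S_{i+1}$ to a triangulation $M_i$ of $H_i$. The red edge of $S_1$ is a side of $H_0$, and the blue edge of $S_\ell$ is a side of $H_\ell$. So by Lemma~\ref{lem:realize}, there is a tight sweep from $M_{i-1}$ to $M_i$ for every $i$.

Consider a block with label $(u,v)$, left end $e$ and right end $e'$, and suppose that the triangle $uev$ is present. We can then \emph{turn} the block: with one flip per side, from left to right, we change all its apexes from $v$ to $u$. This leaves the triangle $ue'v$.

First turn $Z_0$. Suppose that $Z_{i-1}$ has just been turned and that $H_{i-1}$ is triangulated by $M_{i-1}$. Below, $e$ denotes the left end of the next block on the relevant path. Flip $e\mu_{i-1}$ to $\lambda_{i-1}b_*$, and turn the first block of $Y_i$. The initial state of the $i$th sweep is now part of the triangulation, and we simulate the sweep.
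\begin{itemize}
\item Its flips are performed as they are.
\item For a push from $(u,v)$ to $(u,v')$, flip $ev$ to $uv'$ and turn the next block.
\item For a pop from $(u,v)$ to $(u',v)$, flip $uv$ to $u'e$ and turn the next block.
\end{itemize}
There are two exceptions. The pop of $\mu_{i-1}$ consists only of turning the first block of $X_i$, and the push of $\lambda_i$ needs no action. At the end of the sweep, flip $r_*\mu_i$ to $\lambda_ie$ and turn $Z_i$.

Apart from turning blocks, stage $i$ uses the flips of its sweep and $t_i$ more, that is, $B_i$ flips. After $Z_\ell$ is turned we have reached $T'$.
\end{proof}

\begin{lemma}
If a sequence $F$ of at most $k$ flips transforms $T$ into $T'$, then the chain has a solution.
\end{lemma}

\begin{proof}
\emph{Contracting the blocks.} As long as some block side is moved at least twice, contract it. Let $c$ be the number of these contractions, and call a block \emph{lost} if none of its sides is left. Each remaining block side is moved exactly once, from apex $v$ to apex $u$, and the quadrilateral of this flip contains no other block side. So we can contract further until every surviving block is a single side, still moved exactly once. Call the flip that moves it the \emph{turn} of the block. Call the other flips of the resulting sequence \emph{free}, and let $f$ be their number. Then
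\begin{equation}\label{eq:count}
|F|\ge\sigma+c+f.
\end{equation}

Say that stage $i$ is \emph{intact} if no heavy block of $Z_{i-1},X_i,Y_i,Z_i$ is lost. Fix an intact stage with $g$ lost blocks. We assign at least $B_i-3g$ free flips to it.

\emph{The order of the turns.} Let $ee'$ be a surviving block with label $(u,v)$, where $e$ is on the left. The edges $ev$ and $e'v$ are present from the start until its turn. The edges $ue$ and $ue'$ are present from its turn until the end. So one block is turned before another whenever the edge $ev$ of the first crosses the edge $ue'$ of the second. It follows that the blocks of $Z_{i-1}Y_iZ_i$ are turned from left to right. The blocks of $X_i$ are also turned from left to right, after $Z_{i-1}$ and before $Z_i$.

\emph{Extracting a sweep.} A \emph{joint} is the common vertex $e$ of two consecutive surviving blocks of $X_i$ or of $Z_{i-1}Y_iZ_i$. There are $t_i-g$ joints. If the two blocks have labels $(u,v)$ and $(u',v')$, then the path $u,e,v'$ is present between their turns. The edge $\mu_{i-1}b_*$ is present before the first turn in $X_i$, and $r_*\lambda_i$ is present after the last.

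Thus, at any time between the turns of $Z_{i-1}$ and $Z_i$, one such path or edge for $X_i$ and one for $Z_{i-1}Y_iZ_i$ cut out a polygon $K$. Its vertices are an interval of $H_{i-1}$, an interval of $H_i$, and at most two joints. Contracting the side $ev'$ of $K$ at each joint gives a state. The first and last of these states are the initial and final states of a sweep from $M_{i-1}$ to $M_i$, where $M_j$ now denotes the triangulation of $H_j$ at the turn of $Z_j$. Between turns, every flip either induces a flip of the state or leaves it unchanged. Flips of the first kind are free, and we assign them to stage $i$.

When a block of $X_i$ or $Y_i$ with label $(u,v)$ is turned, the edge $uv$ is present, and the state changes only beyond this edge. For some $a,b\ge0$, it loses a triangulated polygon on $v$ and $a+1$ old vertices, and gains a triangulated polygon on $u$ and $b+1$ new vertices. The loss can be carried out by at most $\max(a-1,0)$ flips followed by $a$ pops. The gain can be carried out by $b$ pushes followed by at most $\max(b-1,0)$ flips. In this way we obtain a sweep.

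If $g=0$, the sweep is faithful and no flips have been added. A maximal run of $g'$ lost blocks replaces $g'+1$ consecutive operations of a faithful head by the same pushes followed by the same pops. This adds at most $g'$ flips, and leaves at most $g'$ red vertices unmarked. By Lemma~\ref{lem:lower}, we have therefore assigned at least $B_i-t_i-2g$ flips.

\emph{One more flip for each joint.} In the notation above, the triangle $u'ev'$ is present just before the second block is turned. It is not present at the start, and no turn creates it. So a free flip creates it, and we assign this flip to stage $i$. The flip induces no flip of a state, since its quadrilateral contains both $e$ and $v'$. Different joints give different flips, since the labels are distinct.

We have now assigned at least $B_i-3g$ flips. No flip is assigned to two stages: the polygons $K$ of consecutive intact stages exist at different times, and those of nonconsecutive stages share at most one vertex.

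\emph{Conclusion.} Suppose that $p$ light blocks and $q$ heavy blocks are lost. At most $2q$ stages are not intact, so
\[
f\ge\sum_iB_i-3p-2Bq,\qquad\text{while}\qquad c\ge4p+(2B+1)q .
\]
By~\eqref{eq:count}, $|F|\ge k+p+q$. Hence no block is lost, and all the sweeps are tight. By Lemma~\ref{lem:tight}, each $S_i$ has a solution whose red tree lies in $M_{i-1}$ and whose blue tree lies in $M_i$. These form a solution of the chain.
\end{proof}

\section{The reduction}\label{sec:reduction}

\subsection{Overview of the reduction}

By Theorem~\ref{thm:chain}, it suffices to encode a formula with $m$ clauses by a chain with $\Oh(\log m)$ stages and width $\Oh(m)$. We use two kinds of short chains. A \emph{gate} receives a sequence of truth values along one row, applies simple operations to them, and distributes the results over two rows. A \emph{connector} passes truth values from one gate to the next. A gate can split a sequence into any two subsequences, and a reversed gate can merge them. So $\Oh(\log m)$ gates can sort the literals into their clauses.

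Truth values are stored as follows. A \emph{pair} consists of two consecutive nodes of a row. When we discuss a pair, we number the vertices around it locally as
\[
b_0\quad r_1\ b_1\ r_2\ b_2\quad r_3\ b_3 .
\]
The pair \emph{satisfies $\alpha$} if $r_1r_2$ is a red edge, and \emph{satisfies $\beta$} if $b_1b_2$ is a blue edge. By (Q2),
\begin{equation}\label{eq:ab}
\alpha\iff b_1\text{ has no child},\qquad \beta\iff r_2\text{ has no child}.
\end{equation}
By Lemma~\ref{lem:parent}(a), $\alpha$ means that $r_1\to r_2$. So $\alpha$ and $\beta$ never both hold. Reversal exchanges them.

\subsection{Gates}

A gate is a chain of three stages $E^-,L,E^+$. Draw $L$ with its blue root on the left, its red root on the right, and its clockwise row on top. From left to right it consists of \emph{cells}. A cell with $p$ inputs has the vertices
\[
\begin{array}{ll}
\text{top:}&\xi\ \ a\ \ x\ \ c\ \ q\ \ \rho\\[2pt]
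\text{bottom:}&h\ \ f\ \ w_0\ \ (u_1\ y_1\ z_1\ w_1)\ \cdots\ (u_p\ y_p\ z_p\ w_p)\ \ g\ \ e\ \ d .
\end{array}
\]
The colors alternate, with $\xi$ blue and $h$ red. The $\xi$ of the first cell and the $\rho$ of the last cell are the roots. A prime refers to the next cell. Each cell is an \emph{OR cell} ($1\le p\le3$) or a \emph{switch} ($p=1$).

A \emph{probe} $\hat v$ for a vertex $v$ of $L$ is an unshared vertex placed between the two neighbors of $v$, in the layer that contains these neighbors. The vertices that $E^-$ and $E^+$ have in the layers next to $L$ are as follows.
\begin{center}
\begin{tabular}{l|l|l}
&shared with $L$&probes\\\hline
blue vertices of $E^-$, every cell&$\rho$, all $w_i$, all $y_i$&$\hat d$, $\hat x$, all $\hat u_i$\\
red vertices of $E^+$, OR cell&$\xi$, $x$, all $z_i$&$\hat h$, $\hat c$\\
red vertices of $E^+$, switch&$\xi$, $x$, $u_1$&$\hat h$, $\hat c$, $\hat y_1$
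\end{tabular}
\end{center}
The blue root of $E^-$ is the last $\rho$, and the red root of $E^+$ is the first $\xi$. This determines both stages. Their rows run from right to left, and the clockwise row is at the bottom.

Certain pairs of $E^-$ and $E^+$ are \emph{ports}:
\begin{itemize}
\item \emph{input} $i$ consists of the nodes of $\hat u_i$ and $y_i$ in $E^-$;
\item the \emph{upper output} consists of the nodes of $\hat c$ and $x$ in $E^+$;
\item the \emph{lower output} of a switch consists of the nodes of $\hat y_1$ and $u_1$ in $E^+$.
\end{itemize}
A port is \emph{closed} if its two named vertices are joined by an edge, and \emph{open} otherwise. An input is \emph{true} if it is closed. An output is \emph{true} if it is open. We also allow \emph{terminal} OR cells, in which $x$ is not shared and there is no output.

Call an output \emph{tame} in a solution of $E^+$ if its pair satisfies the following.
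\begin{itemize}
\item If it is upper and closed, the only blue edges at $b_1$ and $b_2$ are $b_0b_1$ and $b_0b_2$.
\item If it is upper and open, the only blue edge at $b_2$ is $b_1b_2$.
\item If it is lower and open, $b_2$ has no neighbors in the blue tree other than $b_1$ and $b_3$.
\end{itemize}
After reversal and reflection, the inputs are pairs in a clockwise row that are closed exactly when they satisfy $\alpha$, just like the lower outputs. We therefore count them as lower ports, and define tameness for them in the same way.

\begin{lemma}\label{lem:gatesound}
Every solution of a gate satisfies the following conditions.
\begin{itemize}
\item[(G1)] If an OR cell is terminal or has a true output, then it has a true input.
\item[(G2)] If the lower output of a switch is true, then its input is true and its upper output is false.
\end{itemize}
\end{lemma}

\begin{proof}
A probe $\hat v$ lies in the region of $v$ described in (Q1), and it is the only probe there. So its parent is a shared vertex that is linked to $v$ in $L$. Below, ``top'' includes the two roots.

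We first show that $\rho d$ is a link in every cell. For the last cell it is a side. For any other cell, consider the adjacent bottom vertices $d$ and $h'$. Each is linked to a shared vertex, and none of $e,d,h',f'$ is shared. Suppose that $d$ is linked to a shared bottom vertex. By Definition~\ref{def:stage}, that vertex lies to the right of $h'$. The link then encloses $h'$, which can be linked only to $d$ and $f'$, again by Definition~\ref{def:stage}. This is a contradiction. Symmetrically, $h'$ is not linked to a shared bottom vertex.

So $d$ is linked to a shared red vertex on top, and $h'$ to a shared blue vertex on top. Links do not cross, so these top vertices occur in the same order as the bottom ones, and they alternate in color. If there are $j$ cells, we obtain $j-1$ distinct shared red vertices on top, all to the left of the red root. There are only $j-1$ such vertices, namely the $\rho$ of each cell but the last. This proves the claim.

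Now fix a cell. It is enclosed by its own link $\rho d$ and that of the previous cell, if there is one. We make three observations.

(i) \emph{If the upper output is true or the cell is terminal, then $c$ is linked to a shared bottom vertex of the cell.} Otherwise the parent of $\hat c$ is $\xi$. The link $\xi c$ then leaves $x$ linked only to the unshared vertices $a$ and $c$, and $\hat x$ has no parent.

(ii) \emph{If the lower output is true, then $y_1$ is linked to $\xi$ or $x$.} These are the only possible parents of $\hat y_1$ other than $u_1$.

(iii) \emph{If input $i$ is false, then $u_i$ is linked to $\rho$ or to a bottom vertex to the right of $z_i$.} The parent of $\hat u_i$ is not $y_i$. By Lemma~\ref{lem:parent}(a), it is not a bottom vertex to the left. It is not the $\rho$ of the previous cell, because the link from $h$ to the top separates that vertex from $u_i$.

In an OR cell, (i) gives a link $cz_i$. It crosses any link as in (iii), so input $i$ is true. In a switch, a link as in (ii) crosses $cu_1$ and any link as in (iii). This proves (G2).
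\end{proof}

\begin{lemma}\label{lem:gatecomplete}
Any truth values for the ports that satisfy (G1) and (G2) are realized by a solution of the gate in which all ports are tame.
\end{lemma}

\begin{proof}
Call $y_i$ \emph{hidden} if input $i$ is false. Call a cell \emph{active} if it is terminal or its upper output is true. In an active OR cell let $s=z_i$ for some true input $i$, and in an active switch let $s=u_1$. Let $t$ be the vertex just to the left of $s$. We list the trees cell by cell. In the last cell, edges with a primed endpoint are omitted.

\emph{The red tree of $L$.} A hidden $y_i$ has parent $w_i$. The other bottom red vertices form a path from left to right, which continues with $e\to\rho\to h'$. Also $a\to\rho$ and $c\to\rho$. In an active cell, change the parents of $a$ and $t$ so that $a\to t\to c$.

By (Q1), the blue tree of $L$ has the edges $\xi x$ and $d\xi'$, and $u_iz_i$ for each hidden $y_i$. Let $b$ range over the bottom blue vertices other than these $z_i$. In an inactive cell, the remaining blue edges are $xq$ and all $\xi b$. In an active cell they are $xs$, $qs$, all $\xi b$ with $b$ to the left of $s$, and all $sb$ with $b$ to the right of $s$.

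\emph{The red tree of $E^+$.} Let $\hat c\to x$. Let $\xi$ be the parent of $x$, of $\xi'$, and of all bottom vertices. Then make two changes. If the lower output is false, let $\hat y_1\to u_1$. If the cell is active, let $s$ be the parent of $\hat c$, of $\xi'$, and of all bottom vertices to the right of $s$. In a terminal cell, omit $x$.

\emph{The blue tree of $E^-$.} Let $y_i\to w_i$. The parent of both $w_{i-1}$ and $\hat u_i$ is $y_i$ if input $i$ is true, and $w_i$ if it is false. Let $w_p\to\rho$, $\hat d\to\rho$ and $\rho\to w_0'$. Let $\hat x\to t$ if the cell is active, and $\hat x\to\rho$ otherwise.

These trees are noncrossing. Lemma~\ref{lem:parent}(b) applies to them with the following orders within a cell.
\begin{itemize}
\item For $L$, taking cells from left to right: $a$, the bottom vertices, $\rho$. Insert $c$ just after $t$ if the cell is active, and just after $a$ otherwise.
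\item For $E^+$, from right to left: $\hat c$, $x$, the bottom vertices, $\xi$.
\item For the reversal of $E^-$, from left to right: $\hat x$, the bottom vertices, $\rho$.
\end{itemize}

We check the layer between $L$ and $E^+$. The edges $d\xi'$ separate the cells. In an inactive cell, every other edge is incident to $\xi$, or lies within one of the intervals $x,\hat c,q$ and $u_i,\dots,z_i$. A probe under a blue edge $xq$ or $u_1z_1$ is attached to an end of that edge; for $\hat y_1$ this uses (G2). In an active cell, the edge $\xi s$ separates the edges at $s$ from the edges between $\xi$ and the bottom vertices to the left of $s$. The remaining edges join consecutive vertices. So there is no crossing.

Now consider the layer between $E^-$ and $L$. The edges between the top and the bottom are, from left to right, $at,\hat xt,ct$ (in an active cell), followed by $\rho w_p,\rho e,\rho\hat d,\rho h',\rho w_0'$. They do not cross each other. An edge along the top or the bottom passes only over leaves that are attached to one of its ends. So again there is no crossing.

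Finally, we read off tameness from (Q1) and (Q2). At an upper output, $\hat c$ is a leaf, $x$ is attached to the next red vertex, and $x$ has no child except possibly $\hat c$. At an open lower output, $\hat y_1,u_1,\hat h$ are consecutive leaves with the same parent. At an open input, $y_i$ is a leaf attached to the next vertex $w_i$.
\end{proof}

\subsection{Connectors}

A \emph{junction} is a stage in which each row consists of a single node, followed by zero or more repetitions of a designated pair and a single node. A solution is \emph{proper} if $b_0r_3$ is a link for every designated pair. The red edges at $r_1$ and $r_2$ are then either $r_1r_2,r_2r_3$, and $\alpha$ holds, or $r_1r_3,r_2r_3$, and $\beta$ holds. By Lemma~\ref{lem:parent}(b), every combination of these choices occurs in a proper solution. Junctions and proper solutions are preserved by reversal and reflection.

Let $E$ be the stage $E^+$ of a gate, or the reversed and reflected stage $E^-$. Select a nonempty set of its ports, and ignore the others. Upper ports lie in the counterclockwise row and lower ports in the clockwise row. No two ports are adjacent, and every lower port is followed by a node.

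The \emph{connector} appends three stages $U,V,J$ to $E$, each with one pair for each selected port. The stage $U$ has only a clockwise row, $V$ has only a counterclockwise row, and $J$ is a junction. The table shows the part of each layer that belongs to a port, in list order. In each entry, the $b_j$ refer to the pair in the earlier stage and the $r_j$ to the pair in the later stage. An equality denotes a shared vertex, and the other displayed vertices are unshared.
\begin{center}
\begin{tabular}{c|l|l}
layer between&upper port&lower port\\\hline
$E$ and $U$&$r_1,\ \ b_2,\ \ b_1{=}r_2,\ \ b_0{=}r_3$&$b_1{=}r_1,\ \ b_2{=}r_2,\ \ b_3{=}r_3$\\
$U$ and $V$&$b_1{=}r_2,\ \ r_1,\ \ b_2$&$b_1{=}r_2,\ \ b_2,\ \ r_1$\\
$V$ and $J$&$b_3{=}r_1,\ \ b_2,\ \ b_1{=}r_2,\ \ b_0{=}r_3$&$b_2{=}r_3,\ \ r_2,\ \ b_1,\ \ b_0{=}r_1$
\end{tabular}
\end{center}
The layers are completed as follows.
\begin{itemize}
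\item Between $E$ and $U$, all other blue vertices are shared. An unshared vertex is appended as the red root of $U$.
\item Between $U$ and $V$, the only other shared vertex is the blue root of $U$, which is the red root of $V$. Three unshared red vertices are inserted on each side of each displayed part, as padding.
\item Between $V$ and $J$, exactly three vertices outside the displayed parts are shared. One comes before all the parts and is the first red vertex of the clockwise row. One lies between the upper and the lower parts and is the red root. One comes after all the parts and is the first red vertex of the counterclockwise row.
\end{itemize}
So one row of $J$ carries the upper ports and the other carries the lower ports, each in the reverse of their order in $E$.

\begin{lemma}\label{lem:connector}
(a) In every solution of $E,U,V,J$, the pair of a closed upper port does not satisfy $\alpha$ in $J$, and the pair of a closed lower port satisfies $\beta$ in $J$.

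(b) Suppose that we are given a solution of $E$ with tame ports, and a proper solution of $J$ in which exactly the pairs of the closed ports satisfy $\beta$. Then these extend to a solution of $E,U,V,J$.
\end{lemma}

\begin{proof}
(a) We use Lemma~\ref{lem:parent}(a) and~\eqref{eq:ab}. The words ``before'' and ``after'' refer to the order of the current layer.

Let an upper port satisfy $\alpha$ in $E$. In the first layer, the parent of $b_2$ is not $b_1$, so it comes after $b_1$. A child of $r_2$ would come before $b_2$, and the two edges would cross. Hence $\beta$ holds in $U$. In the second layer, $r_1$ lies under the blue edge $b_1b_2$, so its only possible neighbor is $r_2$. Hence $\alpha$ holds in $V$. In the third layer, the parent of $b_2$ again comes after $b_1$, and this excludes the edge $r_1r_2$.

Let a lower port satisfy $\alpha$ in $E$. In the first layer, the parent of $b_2$ comes before $b_1$. The parent of $r_1$ comes after $r_1$, so it must be $r_2$. Hence $\alpha$ holds in $U$. In the second layer, the parent of $b_2$ comes before $b_1$. A child of $r_2$ would come after $b_2$, and the two edges would cross. Hence $\beta$ holds in $V$. In the third layer, $r_2$ lies under the blue edge $b_1b_2$, so its only neighbor is $r_3$. Hence $\beta$ holds in $J$.

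(b) Call the closed upper ports and the open lower ports \emph{exceptional}. Let the red tree of $U$ be the path along its row, except that $r_1\to r_3$ at exceptional ports. Its blue tree is the star at the root, except that $b_2\to b_1$ at these ports. Let the red tree of $V$ be the star at the root, except that $r_1\to r_2$ at exceptional ports. Its blue tree is the path along its row, except that $b_2\to b_0$ at these ports. Both are solutions by Lemma~\ref{lem:parent}(b).

In the first layer, the red edges join consecutive vertices, except for $r_1r_3$ at exceptional ports and $r_1r_2$ at open upper ports. By tameness, no blue edge crosses these.

In the second layer, all edges are incident to the common root, except for $b_1b_2$ and $r_1r_2$ at exceptional ports. These two share an endpoint, and the one vertex that they pass over has no other edge.

In the third layer, a blue edge outside the displayed parts joins consecutive vertices. No edge leaves a part from one of its inner vertices. Within a part, the edges are as follows, and they do not cross.
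\begin{center}
\begin{tabular}{l|l|l}
&blue&red\\\hline
upper, closed&$b_3b_2,\ b_2b_0,\ b_1b_0$&$b_3b_0,\ b_1b_0$\\
upper, open&$b_3b_2,\ b_2b_1,\ b_1b_0$&$b_3b_1,\ b_1b_0$\\
lower, closed&$b_2b_1,\ b_1b_0$&$b_2r_2,\ b_2b_0$\\
lower, open&$b_2b_0,\ b_1b_0$&$b_2r_2,\ r_2b_0$
\end{tabular}
\end{center}
\end{proof}

\subsection{The correctness and size of the reduction}

A \emph{unit} is a gate with a connector after $E^+$ and a reversed connector before $E^-$. A connector is omitted if it has no selected ports. The first junction of a unit lists the selected inputs along one row, in the order of the cells. The last junction lists the selected upper outputs along one row and the selected lower outputs along the other, also in the order of the cells.

We join two units, either of which may be reversed, by identifying the last junction of the first with the first junction of the second. By reflecting the second unit we can choose which rows are identified. Each designated pair of the common junction then joins two ports, and we call it a \emph{wire}.

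\begin{lemma}\label{lem:wire}
Suppose that no wire joins two upper ports. Then in every solution, no wire has both ports closed. Conversely, if the two gates have solutions with tame ports in which every wire has exactly one closed port, then these extend to the stages between the gates.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:connector}(a), a closed port before the junction forces $\neg\alpha$ if it is upper, and $\beta$ if it is lower. By reversal, a closed port after the junction forces $\neg\beta$ if it is upper, and $\alpha$ if it is lower. Each of the three permitted combinations is contradictory.

For the converse, take a proper solution of the junction with $\beta$ where the earlier port is closed and $\alpha$ where the later port is closed. Apply Lemma~\ref{lem:connector}(b) on both sides.
\end{proof}

A \emph{round} is a unit followed by a reversed unit, chosen as follows. For each selected lower output of the first unit, the second has a one-input OR cell, whose upper port is wired to that output. For each selected upper output it has a switch, whose lower port is wired to that output. The upper port of this switch is not selected, and we keep it closed when we construct solutions. The two kinds of cells may be interleaved in any way. The former inputs of the reversed unit are the outputs of the round, and we call them true when they are open.

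By Lemmas~\ref{lem:gatesound} and~\ref{lem:gatecomplete}, the two selected ports of a cell in the reversed unit cannot both be open, and either one can be the only open one. A round begins and ends with lower ports, so Lemma~\ref{lem:wire} also applies between consecutive rounds.

A sequence of rounds therefore acts as a circuit. Each round applies cells to consecutive groups of its incoming wires, and delivers any prescribed interleaving of their upper outputs and their lower outputs. In every solution, (G1) and (G2) hold, and an input is true only if the output that feeds it is true. Conversely, suppose that we choose values that satisfy (G1) and (G2), giving every input the value of the output that feeds it. Then the chain has a solution.

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Given a 3-CNF formula with $m$ clauses, we can construct in quasi-linear time two triangulations of a convex polygon with $\Oh(m\log m)$ vertices, and an integer $k=\Oh(m\log m)$, such that the formula is satisfiable if and only if the flip distance between the triangulations is at most $k$.
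\end{theorem}

\begin{proof}
Replace the occurrences of each variable by distinct copies, tied together by a cycle of implications. After negating some copies, every variable has exactly two positive occurrences and one negative occurrence. There are $\Oh(m)$ clauses, each with at most three literals.

The first round has one switch for each variable, with its input unselected. In the second round, the upper output of this switch enters a one-input OR cell, and its lower output enters a second switch. The two upper outputs of the second round stand for the positive occurrences, and the lower output stands for the negative one.

Number the occurrences so that those of each clause are consecutive. We bring the wires into this order by radix sort, with one round for each bit, starting with the least significant. A wire whose bit is $0$ goes through a one-input OR cell. A wire whose bit is $1$ goes through a switch to its lower output; the upper output is unselected. The round places the upper outputs before the lower ones. After these $\Oh(\log m)$ rounds, a last unit has one terminal OR cell for each clause.

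Suppose that this chain has a solution. By (G1), each clause receives a true wire. Tracing it back, we find an occurrence in that clause whose output in the second round is true. If the negative output of a variable is true, then by (G2) the upper output of the second switch is false and its input is true. So the lower output of the first switch is true, and its upper output is false. Thus both positive outputs are false. The true outputs are therefore consistent, and they give a satisfying assignment.

Conversely, take a satisfying assignment. For a true variable, make the upper outputs in the first two rounds true and the lower outputs false. For a false variable, do the opposite. Make the unselected inputs true and the unselected outputs false, and pass all values unchanged through the sorting rounds. Then (G1) and (G2) hold, so the chain has a solution.

The chain has $\Oh(\log m)$ stages and width $\Oh(m)$, and it can be written down in quasi-linear time. Theorem~\ref{thm:chain} completes the proof.
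\end{proof}

\section{Consequences and extensions}\label{sec:consequences}

\subsection{Equivalence with satisfiability}

\begin{theorem}\label{thm:equiv}
\CFD{} is NQL-complete under quasi-linear time reductions. Moreover, for every $\gamma>0$ the following are equivalent.
\begin{itemize}
\item[(i)] \SAT{} with $m$ clauses can be solved in time $2^{m^{\gamma+o(1)}}$.
\item[(ii)] \CFD{} can be solved in time $2^{k^{\gamma+o(1)}}n^{\Oh(1)}$.
\item[(iii)] \CFD{} can be solved in time $2^{n^{\gamma+o(1)}}$.
\end{itemize}
\end{theorem}

\begin{proof}
The flip distance is less than $2n$, so we may assume that $k<2n$. A nondeterministic machine can guess and perform the flips, and compare the result with the target, in quasi-linear time. So the problem is in NQL, and it is NQL-hard by Theorem~\ref{thm:main}.

The bound $k<2n$ shows that (ii) implies (iii), and Theorem~\ref{thm:main} shows that (iii) implies (i). Assume (i). An instance can be reduced in polynomial time to an equivalent one with $\Oh(k)$ vertices~\cite{cs}. Since the problem is in NQL, this instance reduces in turn to a 3-CNF formula with $k(\log k)^{\Oh(1)}$ clauses. This gives (ii).
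\end{proof}

We state an equivalence, and not a consequence of the Exponential Time Hypothesis, because the result does not depend on that hypothesis. Recent work uses subexponential algorithms for satisfiability to obtain running times such as $2^{\Oh(k(\log\log k)^3/\sqrt{\log k})}$ for other parameterized problems~\cite{kpsxz}. Such bounds have $\gamma=1$. By Theorem~\ref{thm:equiv}, any $\gamma<1$ for \CFD{} would give the same $\gamma$ for \SAT.

\subsection{Other flip distances}

The standard bijection between triangulations and binary trees takes flips to rotations~\cite{stt}, and it can be computed in linear time. So Theorems~\ref{thm:main} and~\ref{thm:equiv} hold for rotation distance. Theorem~\ref{thm:main} also applies to the problems that contain the convex case, including the flip distance for point sets, simple polygons and polygons with holes. For none of these can the exponent $\Oh(k)$ in the algorithm of Kanj, Sedgwick and Xia be lowered to $\Oh(k^{1-\varepsilon})$, unless \SAT{} can be solved in time $2^{m^{1-\varepsilon+o(1)}}$.

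\section{Concluding remarks}\label{sec:conclusion}

We showed that computing the flip distance in a convex polygon is equivalent to \SAT{} under quasi-linear time reductions, although the two input triangulations together form a planar graph. Some questions remain.
\begin{itemize}
\item The factor $\log m$ in Theorem~\ref{thm:main} comes only from sorting the wires. A pair of triangulations is described by $\Oh(n)$ bits, so no reduction from which the wiring of an arbitrary formula can be recovered avoids this factor. It would be interesting to determine the exact polylogarithmic relation between the exponents of the two problems.
\item In Lemma~\ref{lem:tight}, the cheapest ways of crossing a layer are described exactly by dual trees. Is there a similar description of shortest flip sequences for a natural wider class of instances?
\end{itemize}

\end{document}
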